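\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Converse of Altruistic Duality in Evolutionary Game Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dependence of the equilibrium payoff on the degree of altruism is classified for symmetric matrix games with any number of strategies and regime changes. For games with a unique equilibrium, three conditions are shown to be necessary and sufficient: altruistic duality within each regime, continuity, and a nondegenerate peak or plateau at equal weighting. For evolutionarily stable strategies, the possible profiles are exactly the continuous piecewise Stieltjes functions. Globally stable equilibria approximate every continuous profile that is maximal at equal weighting.
\end{abstract}

\maketitle

Biology and economics both ask whether a population gains when its members care for one another. Evolutionary game theory \cite{MS82,HS98} turns this into a question about one function, the equilibrium payoff against the degree of altruism. Building on Bester and G\"uth \cite{BG98}, Cheon \cite{CH03} let each player give weight $\kappa$ to the payoff of the opponent, and found that fully mixed equilibria yield the same payoff at $\kappa$ and $1-\kappa$. This {\em altruistic duality} makes $\kappa=1/2$ an extremum. He also saw that the extinction of a strategy breaks the symmetry, and he expected richer profiles in larger games. The strongest general result known to us is due to Milchtaich \cite{MI06,MI12}: along evolutionarily stable strategies, the payoff cannot fall as the weights approach equality. He showed by example that it can fall at other equilibria, even dynamically stable ones. Losses caused by altruism have also been studied through the price of anarchy \cite{CK14} and in mixed populations \cite{HB24}. These results give the sign of the effect or bound its size. They do not say which functions occur.

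Here we determine those functions, across all regime changes. We extend the duality to equilibria that are not fully mixed, find the constraints that accompany it, and prove that there are no others. We also replace the monotonicity theorem for matrix games by a necessary and sufficient condition. The aim resembles that of universality theorems for Nash equilibria \cite{DA03,VV16}, which use three or more players and unrestricted payoffs. We have only two players, and a parameter that enters only by mixing one matrix with its transpose. Our method is to assemble food webs much as one synthesizes an electrical network with a prescribed impedance \cite{FO24}.

\medskip

Let a population play a game with strategies $0,\dots,M$ and real payoff matrix $A$. Its state is a probability vector $x$. Players with preference $\kappa\in[0,1]$ act on the matrix
\begin{equation}
(1-\kappa)A+\kappa A^\dagger=S+tK\equiv A_t,\qquad t=1-2\kappa,\qquad u\equiv t^2,
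\end{equation}
where $A^\dagger$ is the transpose, and $S$ and $K$ are the symmetric and antisymmetric parts of $A$. Duality is the map $t\to-t$. The real per capita payoff is $\Pi(x)=x\cdot Sx$.

An {\em equilibrium} is a symmetric Nash equilibrium, that is, a state $X$ with $(A_tX)_i\le\Pi(X)$ for all $i$. It is an evolutionarily stable strategy (ESS) if $(X-x)\cdot A_tx>0$ for all $x\ne X$ near $X$ \cite{HS98}. It is {\em globally stable} if it is Lyapunov stable under the replicator equation
\begin{equation}\label{rep}
\dot x_i=x_i\,[(A_tx)_i-\Pi(x)]
\end{equation}
and attracts every orbit on which all strategies are present. We call $A$ {\em determinate} if it has exactly one equilibrium $X_t$ for each $t\in[-1,1]$. Its {\em profile} is $F(t)=\Pi(X_t)$, and we put $F_0=F(0)$ and $L=F_0-F$. Throughout, ``piecewise'' refers to finitely many intervals, $a_+=\max(a,0)$, and $c$ in an estimate is a positive constant that may change from line to line.

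We first derive the constraints on the profile of a determinate game. Limits of equilibria are equilibria, so $X_t$ is continuous. For a set $I$ of strategies, let $B$ be the corresponding principal block of $A_t$, and consider
\begin{equation}\label{ind}
Bx_I=v{\bf 1},\qquad {\bf 1}\cdot x_I=1 .
\end{equation}
If this system for $(x_I,v)$ is nonsingular, then $v=\det B/({\bf 1}\cdot{\rm adj}B\,{\bf 1})$. Both terms are invariant under transposition, so $v$ is a rational function of $u$. This is the duality of Ref.~\cite{CH03}.

The system may be singular on the support of $X_t$. To cover that case, fix $t$ and add a small bonus $q_i$ to the payoff of each strategy $i$. For $q$ outside finitely many proper affine subspaces, none of the singular systems remains solvable. An equilibrium of the perturbed game then has a support $I$ for which (\ref{ind}) is nonsingular. Letting $q\to0$ along a sequence with fixed $I$, we find that $X_t$ solves this nonsingular system. Thus $F$ is a continuous selection from finitely many rational functions of $u$. Two distinct ones agree at only finitely many points, so $F$ is piecewise rational in $u$ on each side of $t=0$.

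Every maximizer of $\Pi$ is an equilibrium at $t=0$, so $X_0$ is the only maximizer. Put $\ell(t)=F_0{\bf 1}-A_tX_0$. Then $F(t)=F_0$ exactly when $\ell(t)\ge0$, which happens on an interval $[-\theta_-,\theta_+]$. For a state $x=X_0+d$ we have $d\cdot\ell(t)=x\cdot\ell(t)$, and
\begin{equation}\label{grow}
F_0-\Pi(x)=2d\cdot\ell(0)-d\cdot Sd\ \ge\ c|d|^2 .
\end{equation}
To see the inequality, let $d\to0$ with $d/|d|\to\xi$. The direction $\xi$ points into the simplex, so either (i) $\xi\cdot\ell(0)>0$, or (ii) $\xi\cdot\ell(0)=0$ and $\xi\cdot S\xi<0$. In case (i) the left side is even at least $c|d|$. In case (ii), $-d\cdot Sd\ge c|d|^2$.

There is one further constraint. Suppose $\theta=\theta_+<1$, and let $t=\theta+\epsilon$ with $\epsilon\downarrow0$ and $d=X_t-X_0$. Some component of $\ell(t)$ equals $-c\epsilon$, whereas $A_tX_t\le F_0{\bf 1}$. Hence $|d|\ge c\epsilon$. Along a sequence of type (i), this gives $L\ge c\epsilon$. Along one of type (ii), it gives $L\ge -d\cdot Sd\ge c\epsilon^2$. If $\theta>0$, the latter bound improves. Since $\ell(t)=(t/\theta)\ell(\theta)-(\epsilon/\theta)\ell(0)$,
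\begin{equation}
0\le d\cdot A_tX_t=d\cdot Sd-d\cdot\ell(t)\le d\cdot Sd+(\epsilon/\theta)\,d\cdot\ell(0),
\end{equation}
and so $L\ge2d\cdot\ell(0)\ge c\epsilon$. In all cases $L\ge c(u-\theta^2)$. Treating $t<0$ in the same way, we obtain
\begin{equation}\label{adm}
F(\pm t)=F_0-(t^2-\theta_\pm^2)_+\,h_\pm(t^2),\qquad 0\le t\le1,
\end{equation}
where $\theta_\pm\in[0,1]$ and the functions $h_\pm$ are strictly positive, continuous and piecewise rational on $[0,1]$. We call any function of this form {\em admissible}.

An ESS obeys a stronger rule. By its definition, $S$ is negative definite on the zero-sum vectors carried by its support. On that face we can therefore choose affine coordinates in which the payoff of $z'$ against $z$ is
\begin{equation}\label{biaff}
a-z'\cdot z+t\,(k\cdot z'-k\cdot z-z'\cdot\Omega z),
\end{equation}
with $\Omega$ antisymmetric. The equilibrium is $z(t)=t(1+t\Omega)^{-1}k$, and its payoff is $a-u\,k\cdot(1+u\Omega^\dagger\Omega)^{-1}k$. Diagonalizing $\Omega^\dagger\Omega$ gives a finite, possibly empty, sum
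\begin{equation}\label{sti}
a-\sum_j\frac{c_ju}{1+\lambda_ju},\qquad c_j>0,\quad\lambda_j\ge0 .
\end{equation}
We call this the {\em Stieltjes form}. It is familiar from Foster's reactance theorem \cite{FO24}. There are finitely many faces, so the payoff along a continuous branch of ESS is piecewise of this form.

We have now proved the ``only if'' parts of our three main results. They concern a function $F$ on $[-1,1]$.

\smallskip
(I) {\em $F$ is the profile of a determinate game if and only if it is admissible. For any $\delta>0$, the game can be chosen so that $X_t$ is globally stable whenever $|t|\ge\delta$.}

\smallskip
(II) {\em $F$ is the profile of a determinate game whose equilibrium is globally stable for all $t$, and is an ESS for small $|t|$, if and only if $F$ is admissible and its two pieces adjacent to $t=0$ have the Stieltjes form.}

\smallskip
(III) {\em $F$ is the payoff along a continuous branch of ESS of some game if and only if it is continuous and piecewise of the Stieltjes form. The game can be chosen determinate, with $X_t$ globally stable for all $t$.}

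\smallskip
We now construct the games. The second example at the end shows that $\delta$ cannot be set to zero in (I).

\medskip

Our building block is a {\em network}. This is a square matrix $G(t)=P+tQ$, with $P$ symmetric, $Q$ antisymmetric, and $z\cdot Pz>0$ for all nonzero $z\ge0$. Its indices are called nodes, and one node $r$ is the root. Think of a Lotka--Volterra community in which only the root is fed, at rate $b$. Its uninvadable rest points satisfy
\begin{equation}\label{lcp}
z\ge0,\qquad Gz\ge b\,e_r,\qquad z\cdot(Gz-b\,e_r)=0,
\end{equation}
where $e_r$ is the unit vector. These conditions imply $z\cdot Pz=bz_r$. For $b\le0$ the only solution is therefore $z=0$. For $b>0$ every solution has $z_r>0$, and the solutions scale with $b$.

If there is exactly one solution for $b=1$, we say that the network has the {\em value} $f=1/z_r>0$. Then $z_r=b_+/f$ for every $b$. Equivalently, with $z_r$ fixed at $1$, the conditions at the other nodes have exactly one solution, and $f=(Gz)_r$. Values are taken at $t\ge0$ and written as functions of $u$.

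Call a matrix $H$ {\em dissipative} if there is a positive diagonal matrix $D$ of weights such that $z\cdot DHz>0$ for all $z\ne0$. This property is open. A block triangular matrix has it if its diagonal blocks do, as one sees by giving the blocks weights of very different sizes. If $G$ is dissipative, (\ref{lcp}) has at most one solution, because two solutions satisfy $(z-z')\cdot DG(z-z')\le0$.

A network is {\em stable} on a range of $u$ if it has a value there, and the range is a finite union of closed intervals on each of which a fixed set $I\ni r$ of nodes satisfies
\begin{equation}\label{split}
G_{II}\ \hbox{is dissipative},\qquad G_{ji}\ge0\quad(j\notin I,\ i\in I).
\end{equation}
The second condition says that the nodes outside $I$ receive no food from $I$.

A single node gives any positive constant value. Positive multiples of values are values. Sums are obtained by identifying two roots and adding their diagonal entries. These operations preserve stability: for a sum, give both roots weight $1$ and add the quadratic forms.

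Two networks with roots $r_0,r_1$ and values $f_0,f_1$ can also be joined by an edge, with $r_0$ as the new root. Let $\theta\ge0$. A {\em predation} edge has $G_{r_0r_1}=\theta+t$ and $G_{r_1r_0}=\theta-t$. It feeds the second network at rate $(t-\theta)z_{r_0}$, and so gives the value
\begin{equation}\label{pred}
f_0+\frac{(u-\theta^2)_+}{f_1}.
\end{equation}
A {\em mutualism} edge has the opposite signs, and adds $a>0$ and $\theta^2/a$ to the diagonal entries of $r_0$ and $r_1$. It gives
\begin{equation}\label{mut}
f_0+a-\frac{(\theta^2-u)_+}{\theta^2/a+f_1}.
\end{equation}
The two edges add $2\theta z_{r_0}z_{r_1}$ and $(az_{r_0}-\theta z_{r_1})^2/a$ to $z\cdot Pz$, so both produce networks.

Both edges preserve stability, and the second network needs a value, or stability, only where it is fed (with the threshold included in the case of stability). Where it is not fed, it vanishes, and we put all its nodes outside $I$. At $t=\theta$ the matrix is block triangular. Where it is fed, give $r_0$ and $r_1$ the weights $|t-\theta|$ and $t+\theta$. The cross terms of a predation edge then cancel. A mutualism edge adds
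\[
(\theta-t)a\,z_{r_0}^2-2(\theta^2-u)z_{r_0}z_{r_1}+(\theta+t)(\theta^2/a)z_{r_1}^2,
\]
which is nonnegative because $(\theta^2-u)^2\le\theta^2(\theta^2-u)$.

To make a game, take finitely many networks $G_k$ with values $f_k$, and assign to each a threshold $\theta_k\ge0$ and a sign $\sigma_k$. Let $G(t)=\bigoplus_kG_k(\sigma_kt)$, with nodes $1,\dots,M$. Let the vector $b(t)$ have the entry $\sigma_kt-\theta_k$ at the $k$th root, and zeros elsewhere. Add a strategy $0$. For a large number $N$, put $z=N(x_1,\dots,x_M)$ and define
\begin{equation}\label{game}
x'\cdot A_tx=F_0+z'\cdot b(t)+b(-t)\cdot z-z'\cdot G(t)z .
\end{equation}
This expression is affine in each of $x'$, $x$ and $t$, and exchanging $x$ with $x'$ reverses $t$. It therefore defines a matrix of the form $S+tK$.

The advantage of strategy $i$ over strategy $0$ is $N(b-Gz)_i$. An equilibrium with $x_0=0$ would have $z\cdot Pz\le b\cdot z$ and $\sum z_i=N$, which is impossible for large $N$. Hence $x_0>0$, and each network obeys (\ref{lcp}). If each network has a value wherever it is fed, the game is determinate. Its profile is the payoff of strategy $0$:
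\begin{equation}\label{loss}
L(t)=\sum_{k:\ \sigma_kt>\theta_k}\frac{u-\theta_k^2}{f_k(u)} .
\end{equation}

Moreover, for large $N$, the equilibrium is globally stable on any closed interval of $t$ on which each network is stable wherever $\sigma_kt\ge\theta_k$. The proof uses the standard passage to Lotka--Volterra form and Volterra's Lyapunov function \cite{HS98,TA80}. With $y=z/x_0$, and time rescaled by the factor $Nx_0$, Eq.~(\ref{rep}) becomes
\[
\dot y_i=y_i(b-\tilde Gy)_i,\qquad \tilde G_{ij}=G_{ij}-b_i/N .
\]
Let $I$ be the union of the sets in (\ref{split}) for the fed networks, and let $Z$ contain all other nodes. By openness and compactness, $\tilde G_{II}$ is dissipative throughout the interval once $N$ is large. Since $b_Z\le0$ and $G_{ZI}\ge0$, we have $\sum_{j\in Z}\dot y_j\le-c|y_Z|^2$. In particular the equilibrium $y^*$ vanishes on $Z$. With the weights $D_i$ of $\tilde G_{II}$, put
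\[
{\cal V}=\sum_{i\in I}D_i(y_i-y_i^*\ln y_i)+C\sum_{j\in Z}y_j .
\]
The equilibrium conditions give $(y_i-y_i^*)(b-\tilde Gy^*)_i\le0$. Hence, for a constant $C'$ independent of $C$,
\[
\dot{\cal V}\le-c|y_I-y_I^*|^2+C'|y_I-y_I^*||y_Z|-Cc|y_Z|^2 .
\]
For large $C$ the right side is negative definite in $y-y^*$. The function ${\cal V}$ has its only minimum at $y^*$ and has compact sublevel sets, on which $x_0$ stays away from zero. Global stability follows.

\medskip

It remains to find networks that make (\ref{loss}) equal to a given function. The two signs of $t$ are independent, so we take $t>0$ and regard $L$ as a function of $u$. The following statement provides one regime.

\smallskip
(A) {\em For every $\eta>0$ there is $\rho\in(0,\eta)$ with the following property. Let $0<\alpha<\beta\le\min\{(1+\rho)\alpha,1\}$, and let $f$ be rational, finite and positive on $J=[\alpha,(1+\eta)\alpha]$. Then some network is stable on $[\alpha,1]$ and has the value $f$ on $[\alpha,\beta]$. For $u\ge\beta$, its value is a rational function that is finite and positive on $[\alpha,\infty)$.}

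\smallskip
We prove (A) in four steps. The first concerns {\em trees}, by which we mean networks built from single nodes by predation edges with $\theta^2<\alpha$. Trees are stable everywhere. For $u\ge\alpha$ their values are positive rational functions of the form
\[
p=a+\sum_j\frac{u-\tau_j}{p_j},\qquad a>0,\quad0\le\tau_j<\alpha,
\]
where the $p_j$ are values of smaller trees. Sums and positive multiples of tree values are tree values.

Suppose that both $m$ and $1/m$ are values of networks stable on $[\alpha,\beta]$. The identity $mp=am+\sum_j(u-\tau_j)/(m^{-1}p_j)$ shows by induction that the same is true of $m^{\pm1}p$, for every tree value $p$. If $m^{\pm1}$ are tree values, so are $m^{\pm1}p$. We call this the {\em scaling rule}. For $\tau,\tau'\in(0,\alpha)$ and small $\epsilon>0$, the identities
\[
u-\tau=\epsilon+(u-\tau-\epsilon),\qquad
\frac{u-\tau'}{u-\tau}=\epsilon+(1-\epsilon)\frac{u-\tau''}{u-\tau},\quad \tau''=\frac{\tau'-\epsilon\tau}{1-\epsilon},
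\]
exhibit their left sides as tree values. By the scaling rule, all integer powers of $(u-\tau')/(u-\tau)$ are tree values.

The second step supplies what no tree has, a value whose continuation vanishes just to the right of the interval. Take three nodes, with the first as root, and
\begin{equation}
G(t)=\frac{1+t}{2}H+\frac{1-t}{2}H^\dagger,\qquad
H=\begin{pmatrix}a&1&1\\-\epsilon&1&0\\-5\epsilon&4&1\end{pmatrix}.
\end{equation}
For small $\epsilon$ all entries of $P$ are positive. The minor of the two other nodes is $4u-3$, and $\det G$ is linear in $u$. At $\epsilon=0$ we have $\det G=a(4u-3)+(1-u)/2$, which vanishes at $u=(1-6a)/(1-8a)$. Fix $a>0$ so small that this zero lies in $(1,1+\eta)$. At $\epsilon=0$ the matrix $H$ is triangular after reordering, and hence dissipative. Both facts persist for a small $\epsilon>0$, which we now fix.

At $t=1$, the positive vector $(1,\epsilon,\epsilon)$ makes the last two rows of $Gz$ vanish. By continuity, the network is stable on some interval $[1,1+\rho]$, with value $\det G/(4u-3)$. This defines $\rho$. Replacing $t$ by $t/\sqrt\alpha$ and multiplying by a constant, we obtain a network stable on $[\alpha,\beta]$ with value
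\[
q=\frac{\gamma-u}{u-\tau},\qquad\tau=\tfrac34\alpha,\qquad\beta<\gamma<(1+\eta)\alpha .
\]
Since $(\gamma-\tau)/q=(u-\tau)+(u-\tau)/q$, the function $1/q$ is also such a value. The scaling rule thus applies to $q$.

The third step realizes $f$ on $[\alpha,\beta]$ alone. Choose a new constant $a>0$ and $\tau'\in(\tau,\alpha)$ so that $f$ is finite and exceeds $a$ on $[\tau',\gamma]$. Let $w$ be the multiple of $(u-\tau')/(u-\tau)$ that equals $1$ at $u=\gamma$. Then $1-w$ is a positive multiple of $q$, and
\[
\frac{f-a}{u-\tau}=\frac{U(w)}{V(w)}
\]
with polynomials $U,V$ positive on $[0,1]$.

For large $n$, the polynomial $U-(1-w)w^n$ is positive on $[0,\infty)$. Indeed, the correction is at most $1/n$ in size on $[0,1]$, is positive beyond $1$, and dominates $U$ beyond any fixed point to the right of $1$. The same holds for $V$. P\'olya's theorem \cite{PO28} states that a polynomial positive on $[0,\infty)$ acquires nonnegative coefficients on multiplication by any sufficiently high power of $1+w$. Therefore
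\[
\frac UV=\frac{U_0+(1-w)U_1}{V_0+(1-w)V_1},
\]
where $U_0,U_1,V_0,V_1$ are nonzero polynomials with nonnegative coefficients. Expanding $U_0$ and $U_1$ in monomials gives $f=a+\sum_j(u-\tau)/f_j$, where each $f_j$ is a positive multiple of
\[
w^{-k}\,[V_0+(1-w)V_1]\qquad\hbox{or}\qquad w^{-k}\,[V_0/(1-w)+V_1] .
\]
By the scaling rule, these are values of networks stable on $[\alpha,\beta]$. By (\ref{pred}), so is $f$.

The fourth step starves the three-node loops for $u>\beta$. Choose $a>0$ so small that $\phi=f-a+a(\beta-u)/(2\beta)$ is positive on $J$. For any real polynomial $W$ and any $a',\epsilon>0$, P\'olya's theorem shows that
\[
p=a'+(u-\tau)\,[W(w)^2+\epsilon]
\]
is a tree value. Take $a'<\min_J\phi$ and $\epsilon$ small, and let $W(w)$ approximate $\sqrt{(\phi-a')/(u-\tau)}$ in $C^1(J)$. After a slight change of $a'$, we have $p(\beta)=\phi(\beta)$ and $|p'-\phi'|<a/(2\beta)$ on $J$. By the mean value theorem, the rational function
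\[
\psi=\frac{p+a-f}{\beta-u}=\frac a{2\beta}+\frac{p-\phi}{\beta-u}
\]
lies strictly between $0$ and $a/\beta$ on $J$. The third step therefore applies to $f_1=1/\psi-\beta/a$. Now use (\ref{mut}) with $f_0=p$ and $\theta^2=\beta$. The result is stable on $[\alpha,1]$. Its value is $f$ on $[\alpha,\beta]$ and $p+a$ beyond. This proves (A).

Next we put the regimes together.

\smallskip
(B) {\em Let $0<u_0<1$, and let $R$ be $(u-u_0)_+$ times a positive, continuous, piecewise rational function on $[u_0,1]$. Then $R$ is a sum of the form (\ref{loss}), in which $\theta_k^2\ge u_0$ and the $k$th network is stable on $[\theta_k^2,1]$.}

\smallskip
Choose $\eta$ so that each rational piece of $R$ stays finite and positive when continued to $1+\eta$ times its right endpoint. Take $\rho$ from (A), and refine the partition to $u_0<\dots<u_n=1$ with $u_{k+1}\le(1+\rho)u_k$. Let $R_k$ be the piece on $[u_k,u_{k+1}]$. Then each $R_k$ is finite and positive on $J_k=[u_k,(1+\eta)u_k]$, except that $R_0$ has a simple zero at $u_0$. We argue by induction on $n$, for all continuous functions with this property.

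Apply (A) to $(u-u_0)/R_0$ on $[u_0,u_1]$, and let $p$ be the value of the network beyond $u_1$. Add $\Lambda(u-u_1)_+$ to its value by (\ref{pred}), and assign it the threshold $\sqrt{u_0}$. It contributes $R_0$ to (\ref{loss}) on $[u_0,u_1]$, which settles the case $n=1$. Beyond $u_1$ it contributes
\begin{equation}\label{tail}
g=\frac{u-u_0}{p+\Lambda(u-u_1)} .
\end{equation}
For large $\Lambda$, the function $p+\Lambda(u-u_1)-(u-u_0)/R_1$, which vanishes at $u_1$, has positive derivative on $J_1$. So $R_1-g$ has a simple zero at $u_1$ and is positive on the rest of $J_1$. For $k\ge2$, $g$ tends to zero uniformly on $J_k$ as $\Lambda\to\infty$. Thus $R-g$ has the required property with $n-1$ intervals, and (B) follows.

We can now finish (II). If $\theta_+=1$ no network is needed, and if $0<\theta_+<1$ we apply (B) to $L$. If $\theta_+=0$, then $L=\sum_jc_ju/(1+\lambda_ju)$ on some $[0,u_0]$ with $u_0<1$. For each $j$, take threshold zero and a root with at most two predators, of value
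\begin{equation}\label{cen}
f_j=(1+\lambda_ju)/c_j+\Lambda(u-u_0)_+ .
\end{equation}
These networks reproduce $L$ on $[0,u_0]$. Let $\pi_j$ be the share of the $j$th term in $L(u_0)$. For large $\Lambda$ we have $f_j-u/(\pi_jL)\ge u-u_0$ on $[u_0,1]$, because $u/L$ is Lipschitz there. Hence (B) applies to the remainder $L-\sum_ju/f_j$. The resulting game has profile $F$ and is globally stable for all $t$.

To check the ESS property for small $|t|$, let $z^*$ correspond to $X_t$. Then
\[
(X_t-x)\cdot A_tx=(z-z^*)\cdot P(z-z^*)+z\cdot(Gz^*-b),
\]
which is a sum over the networks. An unfed network contributes a positive amount unless its $z$ vanishes. Only the networks (\ref{cen}) can be fed for small $|t|$. In each of them, the only off-diagonal term of the quadratic form is $2\sqrt{u_0}\,(z_r-z_r^*)z_l$, where $l$ is the predator with threshold $\sqrt{u_0}$. Near $z^*$, this is dominated by the linear term $(\sqrt{u_0}-|t|)z_r^*z_l$. This proves (II).

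\medskip

For (I) we need an arbitrary rational piece next to $t=0$. Let ${\cal L}$ be the set of rational functions $g$ with $g(0)=0$ and the following property. For every $a>0$, some network has a continuous, piecewise rational value on $0<u\le1$ that equals $a+g$ for small $u$. The set ${\cal L}$ contains $0$ and is closed under sums and positive multiples.

\smallskip
(C) {\em Every real rational function $g$ with $g(0)=0$ belongs to ${\cal L}$.}

\smallskip
We first treat $g=-Cu/(1+\lambda u)$, with $C>0$ and $\lambda$ real, using a ring of four nodes. Its symmetric part is a quadratic form of Motzkin--Straus type \cite{MS65} with a circle of optima. Its antisymmetric part drives the population around this circle, so that only the center of the ring remains an equilibrium.

Put $s=\omega t$ with $\omega>0$, and let $(m_1,\dots,m_4)=(1,0,-1,0)$ and $\Sigma=z_1+\dots+z_4$. With indices modulo $4$, the rows $Y=Gz$ of the ring and of the root are
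\begin{eqnarray}
Y_i&=&\Sigma-z_r+z_{i+2}+s(z_{i+1}-z_{i-1})+s\,m_i\,(z_r/10+\mu z_5),\\ \nonumber
Y_r&=&a_0z_r-\Sigma-s(z_1-z_3)/10,
\end{eqnarray}
where $a_0>1$ and $\mu>0$. Node $5$ is the root of a two-node network (\ref{pred}) of value $\max(1,s^2/s_0^2)$. The entries $G_{5i}=-\mu sm_i$ feed it at rate $\mu s(z_1-z_3)$. Consequently
\[
\mu sz_5=\nu\,(z_1-z_3)_+,\qquad\nu=\mu^2\min(s^2,s_0^2).
\]
Choose $s_0$ so small that $\nu\le\min(s/10,1/4)$ for all $s>0$. The ring and the root contribute $(a_0-1)z_r^2+(z_r-\Sigma)^2+2z_1z_3+2z_2z_4$ to $z\cdot Pz$, so this is a network.

Fix $z_r=1$ and $s>0$. We claim that in every solution all four ring nodes are present. Summing the conditions $Y_i\ge0$ gives $\Sigma\ge4/5$. Write the last term of $Y_i$ as $sE_i$. Then $E_1+E_3=E_2+E_4=0$ and $|E_i|\le\chi\equiv(1+\Sigma)/10$, and these facts survive a cyclic relabeling. If a node is absent, we may therefore assume $z_2>0$ and $z_3=0$. There are three cases.
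\begin{itemize}
\item If $z_4=z_1=0$, then $Y_3\ge Y_2$ gives $\Sigma\le2\chi$.
\item If $z_4=0<z_1$, then $Y_1=Y_2$ gives $\Sigma\le2\chi$.
\item If $z_4>0$, then $0\le Y_1+Y_3-Y_2-Y_4=z_1-z_2-z_4$, so $z_1\ge\Sigma/2$. Now $Y_1=Y_4$ gives $z_1+z_4-z_2\le2\chi$, and $Y_2=Y_4$ gives $z_4-z_2=2s(z_1-E_2)$. Together they force $z_1\le2\chi$, so $\Sigma\le4\chi$.
\end{itemize}
Each case gives $\Sigma\le2/3$, a contradiction.

Thus $Y_1=\dots=Y_4=0$. These equations have the single solution
\[
z_1+z_3=z_2+z_4=\frac25,\qquad z_1-z_3=\frac{s/5}{1+4s^2-2\nu},\qquad z_2-z_4=-2s(z_1-z_3).
\]
It is positive, since both differences are at most $1/10$ in size. The value of the network is
\[
a_0-\frac45-\frac{s^2/50}{1+4s^2-2\nu}.
\]
Take $\omega$ large, fix $\mu$ by $(4-2\mu^2)\omega^2=\lambda$, and put $a_0=4/5+a\omega^2/(50C)$, which exceeds $1$. After multiplication by $50C/\omega^2$, the value is $a-Cu/(1+\lambda u)$ for $s\le s_0$, as required.

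The rest of (C) is an induction on the degree of $g$, meaning its number of poles on the Riemann sphere, counted with multiplicity. If $g'(0)>0$, put $\hat g=u/g-1/g'(0)$. By (\ref{pred}) with $\theta=0$, $\hat g\in{\cal L}$ implies $g\in{\cal L}$. Together with the ring, this gives first all real multiples of $u$, and then all $g$ of degree one. If $g$ has a pole at infinity, the degree of $\hat g$ is one less than that of $g$. Otherwise $\hat g$ has the same degree and has a pole at infinity.

Let $g$ have degree $n\ge2$, and assume the result for lower degrees. We treat four cases in turn.
\begin{itemize}
\item Suppose $g$ has a pole at infinity. For large $C$, so does $g+Cu$, which has degree $n$ and positive slope at $0$. It therefore lies in ${\cal L}$, and adding $-Cu$ gives $g\in{\cal L}$.
\item Suppose $g$ has no pole at infinity and $g'(0)>0$. Then the first case applies to $\hat g$.
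\item Suppose $g$ has a real pole $-1/\lambda$. For large $C$, the function $g+Cu/(1+\lambda u)$ has degree at most $n$ and positive slope at $0$. It lies in ${\cal L}$, and so does $g$.
\item In the remaining case, the denominator $V$ of $g$ has degree $n$. Since $g$ is the mean of $g\pm u^2/V$, we may assume $g''(0)\ne0$. Choose a real $C$ so that $g'(0)+C$ is small and positive. Then $g/u+C$ has a real zero near $0$, so $\widehat{g+Cu}$ has degree at most $n$ and a real pole. The third case gives $g+Cu\in{\cal L}$, and hence $g\in{\cal L}$.
\end{itemize}
This proves (C).

To finish (I), we need only treat $\theta_+=0$, since (B) covers the rest. Put $f=u/L=1/h_+$, $\beta=\delta^2$ and $a=2f(0)/3$, where we may assume $\delta<1$. Near $u=0$, the function $f_1=(\beta-u)/(2a-f)-\beta/a$ is rational, with $f_1(0)=\beta/a>0$. Realize it for small $u$ by (C), and apply (\ref{mut}) with $f_0=a$ and $\theta^2=\beta$. The resulting network is stable on $[\beta,1]$. Its value $p$ is continuous and piecewise rational, and equals $f$ on some $(0,u_0]$ with $u_0<1$.

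Add $\Lambda(u-u_0)_+$ to this value, and assign the threshold zero. For large $\Lambda$ we have $p+\Lambda(u-u_0)-f\ge u-u_0$ on $[u_0,1]$. Hence (B) supplies the remainder $L-u/[p+\Lambda(u-u_0)_+]$. This proves (I).

\medskip

For (III) we construct a game whose $S$ is negative definite on all zero-sum vectors. In such a game an equilibrium satisfies $(X-x)\cdot A_tx>0$ for every $x\ne X$. It is therefore unique, an ESS, and globally stable \cite{HS98}.

Consider one nonconstant piece of $F$. It arises from (\ref{biaff}) if we let $\Omega$ have a $2\times2$ block with eigenvalues $\pm i\sqrt{\lambda_j}$ for each $j$, and let $k$ have squared length $c_j$ in that block. Restrict to the span of $k,\Omega k,\Omega^2k,\dots$, and call its dimension $n$. Every arc of the curve $z(t)=t(1+t\Omega)^{-1}k$ spans this space affinely. The curve is a vector polynomial divided by $\det(1+t\Omega)>0$, both of degree at most $n$.

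On a short interval $[t_1,t_2]$ of length $\Delta$, expand both polynomials in the Bernstein basis of degree $n$. This writes $z(t)$ as a convex combination of its B\'ezier points
\[
v_i=z(t_1)+\frac in\,\Delta\,\frac{dz}{dt}(t_1)+O(\Delta^2),\qquad i=0,\dots,n,
\]
with $v_0=z(t_1)$ and $v_n=z(t_2)$. These points span the space affinely, so they are the vertices of a simplex. Take them as pure strategies, with the payoffs (\ref{biaff}). This game has the required definiteness, and its equilibrium is $z(t)$ for $t\in[t_1,t_2]$.

Against $z(t_j)$, the gradient of (\ref{biaff}) in $z'$ is $(t-t_j)\varphi(t_j)$, where
\[
\varphi(t)=k-\Omega z=(1+t\Omega)^{-1}k=(1+t\Omega)\frac{dz}{dt}.
\]
Thus $\varphi\cdot dz/dt=|dz/dt|^2>0$. For small $\Delta$, uniformly in $t_1$, it follows that $\varphi(t_1)\cdot(v_i-v_0)\ge0$ and $\varphi(t_2)\cdot(v_i-v_n)\le0$. So the equilibrium is the pure strategy $v_0$ for all $t\le t_1$, and $v_n$ for all $t\ge t_2$. For a constant piece, a game with one strategy serves the same purpose.

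Cut $[-1,1]$ into such short intervals, and join their games from left to right. At each junction, identify the last strategy of the game built so far with the first strategy of the next game, and call it $m$. The two values of $A_{mm}$ agree because $F$ is continuous. For strategies $i,j$ on opposite sides, set
\[
A_{ij}=A_{im}+A_{mj}-A_{mm} .
\]
The same rule then holds for every $A_t$. It makes $e_i-e_m$ and $e_j-e_m$ orthogonal with respect to $S$, so definiteness is preserved.

Against a state carried by one side, a strategy $j$ of the other side has the advantage $(A_t)_{jm}-A_{mm}$ over $m$. This is nonpositive whenever $m$ is the equilibrium of that other side. Hence the joined game has the equilibrium of the left game before the junction, and that of the right game after it. This proves (III).

\medskip

The classification has simple consequences. Let a continuous function be maximal at $t=0$. Interpolate it linearly in $u$ on a fine grid on each side, and subtract a small positive multiple of $u$. The result satisfies the conditions of (II). Therefore {\em the uniform limits of the profiles of determinate, globally stable games are exactly the continuous functions that are maximal at $\kappa=1/2$.} In particular, the payoff can have any finite number of local maxima, each of which can trap the slow selection of $\kappa$ proposed in Ref.~\cite{CH03}.

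For ESS, (III) contains Milchtaich's monotonicity as the case $n=1$ of the inequalities
\begin{equation}
(-1)^n\frac{d^nF}{du^n}\ge0,\qquad n=1,2,\dots,
\end{equation}
which hold inside every regime. The same interpolation shows that monotonicity on each side of $\kappa=1/2$ is all that survives of them in a uniform limit.

Two examples show the constraints at work. The first is a chain of a prey and its predator. In (\ref{game}), take $F_0=0$, $N=2$, $b=(t,0)$ and
\begin{equation}
G=\begin{pmatrix}1&2+4t\\2-4t&1\end{pmatrix},\qquad\hbox{so that}\qquad
A=\begin{pmatrix}0&-2&0\\2&-4&-22\\0&6&-4\end{pmatrix}.
\end{equation}
This $N$ is large enough. Indeed, $z\cdot Pz\ge(z_1+z_2)^2$ excludes $x_0=0$. Also $\tilde G_{11}>0$, and for $t\ge1/2$ the matrix $\tilde G$ is dissipative because $\tilde G_{12}\tilde G_{21}\le0$. The equilibrium is thus unique and globally stable for every $\kappa$, with
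\[
F=0\quad(t\le0),\qquad F=-u\quad(0\le t\le\tfrac12),\qquad F=-\frac{u}{16u-3}\quad(t\ge\tfrac12).
\]
Egoists earn $-1/13$, players with $\kappa=1/4$ earn $-1/4$, and players with $\kappa=1/2$ earn $0$. Selection by payoff that starts below $\kappa=1/4$ leads to complete egoism. So of the bounds $F(0)\ge F(t)\ge F(1)$ considered in Ref.~\cite{CH03}, the first holds in every determinate game, while the second fails already with three strategies.

The second example is the admissible profile $F=-u-u^2$. {\em In every determinate game with this profile, $X_t$ fails to be globally stable for all small $t>0$.} To prove it, write $x=X_0+t\xi$ and define
\[
\Phi(x)=\Pi(x)-F_0+2t\,x\cdot KX_0=t^2\Psi(\xi)-2x\cdot\ell(0),\qquad
\Psi(\xi)=\xi\cdot S\xi+2\xi\cdot KX_0 .
\]
For small $t$, continuity gives $X_t\cdot\ell(0)=0$, and the support of $X_t$ contains that of $X_0$. Hence $X_0\cdot A_tX_t=F(t)$, which reads $L=t\,X_t\cdot KX_0$. It follows that $\Phi(X_t)=L=t^2(1+t^2)$.

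Fix a small $t_1>0$, and let $\xi_1=(X_{t_1}-X_0)/t_1$, so that $\Psi(\xi_1)=1+t_1^2$. On the space $T_I$ of zero-sum vectors carried by a set $I$, the quadratic $\Psi$ has at most one critical value. Choose $\zeta\in(1,1+t_1^2)$ different from all these values. For small $t$, the relatively open set $\{\Phi>\zeta t^2\}$ contains $X_0+t\xi_1$, and its closure misses $X_t$. It suffices to show that orbits cannot leave this set, that is, that $\dot\Phi>0$ wherever $\Phi=\zeta t^2$.

On this level set, (\ref{grow}) bounds $\xi$ uniformly in $t$. The vector $\pi=Sx+tKX_0$ then differs from $A_tx$ by $O(t^2)$. Let $\bar\pi$ and $\varsigma^2$ be its mean and variance under $x$. Equation (\ref{rep}) gives
\[
\dot\Phi=2\,{\rm Cov}_x(\pi,A_tx)\ge2\varsigma(\varsigma-Ct^2).
\]
If the claim fails along a sequence $t\to0$, then $x_i(\pi_i-\bar\pi)^2=O(t^4)$ for all $i$, and we may assume $\xi\to\xi^*$. Now
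\[
\pi_i=F_0-\ell_i(0)+t\,(S\xi+KX_0)_i,\qquad\bar\pi\to F_0 .
\]
Where $\ell_i(0)>0$, this forces $x_i=O(t^4)$, and so $\Psi(\xi^*)=\zeta$. Let $I$ be the union of the supports of $X_0$ and $\xi^*$. On $I$ we have $x_i\ge ct$, so $\ell_i(0)=0$ and $\pi_i-\bar\pi=O(t^{3/2})$. Thus $S\xi^*+KX_0$ is constant on $I$. This makes $\zeta$ a critical value of $\Psi$ on $T_I$, contrary to its choice.

\medskip

Global stability therefore restricts the profile next to $\kappa=1/2$, although by (I) it imposes no restriction away from that point. Statement (II) gives the exact restriction when the equilibria near $\kappa=1/2$ are ESS. We have not determined it without that hypothesis, nor have we tried to minimize the number of strategies. In a society with a unique equilibrium, equal regard for oneself and one's partner is always best. Evolutionary stability ensures that no step toward it lowers the payoff, whereas convergence of the dynamics, even from every fully mixed initial state, allows almost any sequence of gains and losses on the way.

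\end{document}
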